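\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\ptd}{ptd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The Typical Prefix Transposition Distance]{The Typical Distance for Sorting by Prefix Transpositions and Prefix Block Rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A05, 60C05 (primary), 05C10, 68R05, 92D15 (secondary)}

\keywords{prefix transpositions, genome rearrangements, random permutations, polygon gluings, Euler characteristic, soft local times}


\begin{abstract}
A prefix transposition exchanges an initial block of a permutation with the block that follows it. How many such moves are needed to sort a typical permutation of $n$ letters? The published bounds leave open every answer between about $n/2$ and about $n$. We prove that the number is
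\[
\frac n2+\frac{n}{4\log_2 n}+O\left(\frac{n\log\log n}{\log^2 n}\right),
\]
both on average and with probability tending to one.

We obtain this from a formula for moves that cut a prefix into an even number $j$ of blocks and reorder them by one of a prescribed set of patterns. Each pattern describes a gluing of two polygons, and to second order only the gluings with a single vertex matter. If $p\cdot j!$ of the allowed patterns are of this kind and $p>0$, the typical distance is $n/j+(j^{-2}\log(1/p)+o(1))\,n/\log n$. When every pattern is allowed, $p=2/(j+2)$. The lower bound combines the Euler characteristic with a counting argument. For the upper bound we couple a uniform permutation to one that is built together with its sorting sequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History and Models}

To sort a list with a restricted set of moves is to find a short path in a Cayley graph of the symmetric group. Such problems go back at least to the work of Gates and Papadimitriou \cite{GP} on pancake flipping, where a move reverses a prefix. They became a subject of their own when biologists began to compare genomes by the number of large rearrangements separating them; see \cite{FLRTV} for a survey. In that application one needs the distance between two unrelated gene orders as a baseline, and so the distance of a \emph{random} permutation is of particular interest.

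The best understood move is the block interchange, which swaps any two disjoint blocks. Christie \cite{Chr} expressed the distance through the number of cycles in the graph introduced by Bafna and Pevzner \cite{BP}. The distribution of this number is known exactly \cite{DL}, as is the average distance \cite{BF}. Alexeev and Zograf \cite{AZ} interpreted the distribution as a count of polygon gluings by genus, of the kind studied by Harer and Zagier \cite{HZ}. If the two blocks must be adjacent, the move is called a transposition. The cycles then give only a lower bound \cite{BP}, and computing the distance is NP-hard \cite{BFR}.

Our main concern is the \textbf{prefix transposition} of Dias and Meidanis \cite{DM}, in which the two blocks are adjacent and the first is a prefix. For example,
\begin{equation}
(2)(4\ 1)\ 3\ \longrightarrow\ (4)(1\ 2\ 3)\ \longrightarrow\ 1\ 2\ 3\ 4
\end{equation}
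sorts $2\,4\,1\,3$ in two moves. We write $\ptd(\pi)$ for the least number of prefix transpositions that sort $\pi$. Dias and Meidanis observed that a move can always create one correct adjacency and can never create more than two. This places the distance of almost every permutation between $(1/2-o(1))n$ and $n$.

Later work has concentrated on the worst case. Labarre \cite{La} proved a lower bound in terms of cycles and deduced that some permutations need $\lfloor 3n/4\rfloor$ moves, but for a typical permutation his bound is only $n/2+O(\log n)$. The upper bounds of Chitturi and Sudborough \cite{CS} and Chitturi \cite{Chi} have the form $n-O(\log n)$. Grusea and Labarre \cite{GL} studied how well the cycle distributions approximate the distributions of rearrangement distances. We know of no earlier determination of even the leading constant in the average of $\ptd$.

A related phenomenon was found by Cibulka \cite{Ci} for burnt pancakes. He showed by counting that the average number of flips exceeds the adjacency bound by at least a constant times $n/\log n$, and he conjectured that this is the true order of the excess. Our lower bound is an argument of the same kind. Most of our work goes into showing that, for prefix transpositions, counting gives the correct constant.

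The argument is no harder for the following family of moves, in which the origin of the constant is easier to see.

\begin{defi}[Prefix block rearrangements]\label{defi:moves}
Fix $j\ge2$ and a set $\RR\subset S_j$ of \emph{patterns}. A \emph{move} writes a list as a concatenation $B_1B_2\cdots B_jC$, where any of the blocks may be empty, and replaces it by
\[
B_{\rho(1)}B_{\rho(2)}\cdots B_{\rho(j)}C
\]
for some $\rho\in\RR$. We let $d_\RR(\pi)$ be the least number of moves that turn $\pi\in S_n$ into $1\,2\cdots n$.
\end{defi}

Prefix transpositions are the case $j=2$, $\RR=\{21\}$.

\begin{defi}[Genus of a pattern]\label{defi:genus}
For $\rho\in S_j$, take two $(j+1)$-gons. Label the sides of the first $0,1,\dots,j$ and the sides of the second $0,\rho(1),\dots,\rho(j)$, and glue equally labeled sides, respecting these directions. The \emph{genus} of $\rho$ is the genus of the resulting closed orientable surface. We call $\rho$ \emph{full} if all corners are identified to a single vertex, and set
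\[
p\ =\ p(\RR)\ =\ \frac{\#\{\rho\in\RR:\ \rho\text{ is full}\}}{j!}.
\]
\end{defi}

A gluing with $v$ vertices has Euler characteristic $v-(j+1)+2$. Thus the genus is at most $j/2$, with equality exactly for the full patterns, and these exist only for even $j$. The pattern $21$ gives a torus, so $p=1/2$ for prefix transpositions.

\subsection{Results}

Logarithms are natural unless a base is shown. Implied constants, and the positive constant $c$ below, depend only on $j$.

\begin{thm}[Typical prefix transposition distance]\label{thm:main}
Let $\pi$ be uniformly distributed in $S_n$, with $n$ large.
\begin{enumerate}
\item With probability at least $1-\exp(-cn/\log^4n)$,
\begin{equation}\label{eq:main}
\ptd(\pi)\ =\ \frac n2+\frac{n}{4\log_2n}+O\left(\frac{n\log\log n}{\log^2n}\right).
\end{equation}
\item The same formula holds for $\E\ptd(\pi)$.
\end{enumerate}
\end{thm}

So the adjacency and cycle bounds are correct to first order, although for almost every permutation they miss the true distance by about $n/(4\log_2n)$. Theorem \ref{thm:main} is the first case of a general formula.

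\begin{thm}[General patterns]\label{thm:general}
Let $j$ be even, suppose that $p=p(\RR)>0$, and let $\pi$ be uniformly distributed in $S_n$, with $n$ large.
\begin{enumerate}
\item With probability at least $1-\exp(-cn/\log^4n)$,
\begin{equation}\label{eq:general}
d_\RR(\pi)\ =\ \frac nj+\frac{\log(1/p)}{j^2}\cdot\frac{n}{\log n}+O\left(\frac{n\log\log n}{\log^2n}\right).
\end{equation}
\item The same formula holds for $\E\,d_\RR(\pi)$.
\item If $\RR=S_j$, the coefficient of $n/\log n$ is $j^{-2}\log(1+j/2)$.
\end{enumerate}
\end{thm}

In particular, the first two terms depend on the set of patterns only through the number of its gluings of maximal genus.

The two terms have different sources. Gluing the polygon of a random permutation to that of the identity gives a surface of genus about $n/2$. A move lowers the genus by at most $j/2$, and this accounts for $n/j$. An almost shortest sorting must then consist mostly of forced moves, which follow the corners around a vertex of the surface. The difficulty is that a forced move is legal only with probability $p$. When it is not, we may jump to one of roughly $n$ other places, at a cost of $1/j$ of a move. The best of these places should allow about $\log n/\log(1/p)$ forced moves in a row, which suggests the second term.

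It is hard to follow such a greedy strategy directly, since each jump depends on the whole permutation and biases what remains. We work in the opposite direction. We generate a random sequence of legal runs of moves, and show that the runs, once their order is forgotten, are nearly an independent uniform sample. The comparison uses the soft local times of Popov and Teixeira \cite{PT}. It requires the sets of legal runs at different times to be almost independent, which we arrange by inserting occasional random shuffles of negligible total cost. The jumps leave a smaller instance of the same problem, and we apply our bound to that instance.

In \S\ref{sec:prelim} we translate moves into products of permutations and extend the distance to a more flexible function. The lower bound and the construction of sorting sequences occupy \S\ref{sec:second}, and \S\ref{sec:conc} completes the proofs with a concentration inequality. Some open questions are collected in \S\ref{sec:future}. Appendix \ref{sec:app} contains the sampling lemma.

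\section{Gluing Preliminaries}\label{sec:prelim}

From now on $j$ is even and $p>0$. Permutations are composed from right to left. We write $c(\sigma)$ for the number of cycles of $\sigma$, fixed points included, and $d_H(\sigma,\tau)$ for the number of points at which $\sigma$ and $\tau$ differ. The metric $d_H$ is invariant under multiplication on either side.

\subsection{Successor Cycles and Surfaces}

We use the algebraic description of rearrangements by cycles, as in \cite{DL,La}. An \emph{arrangement} $\alpha=\alpha_1\cdots\alpha_n$ is a listing of a set $S$ of $n$ letters, with $0\notin S$. Put $N=n+1$. The \emph{successor cycle} of $\alpha$ is the $N$-cycle
\[
\bar\alpha\ =\ (0\ \alpha_1\ \cdots\ \alpha_n),
\]
and every $N$-cycle on $S\cup\{0\}$ arises from exactly one arrangement. Let $\dist(\alpha,\beta)$ be the least number of moves leading from $\alpha$ to $\beta$. Moves commute with renaming the letters. Hence $d_\RR(\pi)$, for uniform $\pi$, has the same law as $\dist(\alpha,\beta)$ with $\alpha$ fixed and $\beta$ uniform.

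If we glue the $N$-gons labeled by $\bar\alpha$ and $\bar\beta$ as in Definition \ref{defi:genus}, then passing from corner to corner around a vertex follows a cycle of $\sigma=\bar\beta^{-1}\bar\alpha$. By Euler's formula, twice the genus is
\begin{equation}
\rk(\sigma)\ :=\ N-c(\sigma).
\end{equation}
This is also the least number of $2$-cycles with product $\sigma$. Therefore $\rk(\sigma^{-1})=\rk(\sigma)$ and $\rk(\sigma\tau)\le\rk(\sigma)+\rk(\tau)$.

Consider a move applied to $\alpha=B_1\cdots B_jC$. Put $b_0=0$, and let $b_i$ be the last letter of $0B_1\cdots B_i$. We call $b_1,\dots,b_j$ the \emph{cut letters}. Only the successors of $b_0,\dots,b_j$ can change, so the new successor cycle is $\bar\alpha\theta$, where $\theta$ fixes all other letters.

Suppose that $B_1,\dots,B_j$ are nonempty, and put $\rho(0)=0$ and $\rho(j+1)=j+1$. The new successor of $b_{\rho(i)}$ is the old successor of $b_{\rho(i+1)-1}$, so
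\begin{equation}\label{eq:theta}
\theta(b_{\rho(i)})\ =\ b_{\rho(i+1)-1}\qquad(0\le i\le j).
\end{equation}
On indices, $\theta$ is $(0\ 1\ \cdots\ j)^{-1}\bar\rho$. Its cycles are thus the vertices of the gluing of $\rho$, and it determines $\rho$. If some blocks are empty, the same description applies after they are deleted. We call a move \emph{full} if $B_1,\dots,B_j$ are nonempty and its pattern is full. The following lemma summarizes this discussion.

\begin{lem}\label{lem:move}
A move multiplies $\bar\alpha$ on the right by a permutation $\theta$ that fixes every letter other than $0$ and the cut letters. We have $\rk(\theta)\le j$, with equality exactly when the move is full.

Given $j$ distinct letters, exactly $p\cdot j!$ of the $j!$ cycles of length $j+1$ on these letters and $0$ arise from full moves. Which ones they are depends only on the relative order of the letters in $\alpha$, and each comes from a unique move.
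\end{lem}

The identity pattern is not full, so $p<1$. A full pattern has $\rho(1)\neq1$, since otherwise $\theta$ fixes $0$. Leaving all of $B_1,\dots,B_j$ empty except $B_1$ and $B_{\rho(1)}$, we see that every prefix transposition is a move. This lets us use the greedy bound of Dias and Meidanis \cite{DM}, whose proof we recall.

\begin{lem}\label{lem:greedy}
For all arrangements $\alpha,\beta$ of $S$ we have $\dist(\alpha,\beta)\le d_H(\bar\alpha,\bar\beta)$.
\end{lem}

\begin{proof}
Call a letter of $S$ \emph{wrong} if $\bar\alpha$ and $\bar\beta$ disagree on it. If $\alpha\ne\beta$ there is a wrong letter; let $b$ be the first one in $\alpha$. Put $b'=\bar\alpha^{-1}\bar\beta(b)$, so that $b'\ne b$. If $b'$ were $0$, the letters $\alpha_1,\dots,b$ would form a cycle of $\bar\beta$ not containing $0$, which is impossible. As $\bar\alpha(b')=\bar\beta(b)\neq\bar\beta(b')$, the letter $b'$ is wrong, and so it comes after $b$.

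The prefix transposition with cut letters $b,b'$ gives $b$ the successor $\bar\beta(b)$, and changes no other successors except those of $0$ and $b'$. It therefore lowers the number of wrong letters.
\end{proof}

\subsection{Relaxing the Target}

The requirement that $\bar\beta$ be a single cycle makes $\sigma=\bar\beta^{-1}\bar\alpha$ dependent on $\alpha$. We remove it by allowing an arbitrary $\sigma$ and charging for the letters left unsorted. For any permutation $\sigma$ of $S\cup\{0\}$, define
\begin{equation}\label{eq:F}
F(\alpha,\sigma)\ =\ \min\ \big\{d+d_H(\sigma\theta_1\cdots\theta_d,\ \mathrm{id})\big\}.
\end{equation}
The minimum is over all $d\ge0$ and all sequences of $d$ moves starting from $\alpha$, and $\theta_1,\dots,\theta_d$ are the permutations given by Lemma \ref{lem:move}. Let
\[
\mu(n)\ =\ \E\,F(\alpha,\sigma),\qquad \sigma\text{ a uniform permutation of }S\cup\{0\}.
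\]
This depends only on $n$, and taking $d=0$ shows that $\mu(n)\le n+1$.

\begin{lem}\label{lem:F}
The function $F$ has the following properties.
\begin{enumerate}
\item $F(\alpha,\bar\beta^{-1}\bar\alpha)=\dist(\alpha,\beta)$.
\item $|F(\alpha,\sigma)-F(\alpha,\sigma')|\le d_H(\sigma,\sigma')$.
\item If $d$ moves with product $\Theta$ lead from $\alpha$ to $\alpha'$, then $F(\alpha,\sigma)\le d+F(\alpha',\sigma\Theta)$.
\item If $H\subset S$ and $\sigma$ fixes every letter outside $H\cup\{0\}$, then $F(\alpha,\sigma)\le F(\alpha|_H,\sigma|_{H\cup\{0\}})$. Here $\alpha|_H$ lists $H$ in the order of $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), a sequence of $d$ moves ending at $\gamma$ contributes $d+d_H(\bar\gamma,\bar\beta)$ to \eqref{eq:F}. This is at least $\dist(\alpha,\beta)$ by Lemma \ref{lem:greedy}, and a shortest sequence ending at $\beta$ gives equality. Parts (2) and (3) follow from the definition.

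For (4), lift a move on $\alpha|_H$ to the move on $\alpha$ with the same cut letters and pattern. By \eqref{eq:theta} it has the same $\theta$, and it induces the given move on $H$. Lifting an optimal sequence one move at a time proves the claim.
\end{proof}

Next we show that the mean of $F$ is insensitive to the cycle type of $\sigma$, as long as there are few cycles.

\begin{lem}\label{lem:cycles}
Fix $\alpha$. If the law of $\sigma$ is invariant under conjugation by all permutations fixing $0$, then
\[
\big|\E\,F(\alpha,\sigma)-\mu(n)\big|\ \le\ \E\,c(\sigma)+1+\log N.
\]
\end{lem}

\begin{proof}
Choose a uniform point from each cycle of $\sigma$, and multiply $\sigma$ on the right by a uniform cyclic permutation of the chosen points. The result is an $N$-cycle $\gamma$ with $d_H(\sigma,\gamma)\le c(\sigma)$. Its law is again invariant. The permutations fixing $0$ act transitively on $N$-cycles, so $\gamma$ is a uniform $N$-cycle. By Lemma \ref{lem:F}(2), the means of $F(\alpha,\sigma)$ and $F(\alpha,\gamma)$ differ by at most $\E\,c(\sigma)$.

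The same applies to a uniform permutation, which has at most $1+\log N$ cycles on average. The triangle inequality finishes the proof.
\end{proof}

To return to the original problem, fix $\alpha$ and let $\sigma$ be uniform. Then $\bar\alpha\sigma^{-1}$ is uniform, and is an $N$-cycle with probability $1/N$. Conditioned on this event, $\sigma$ has the law of $\bar\beta^{-1}\bar\alpha$ with $\beta$ uniform. Thus, for any set $A$ of permutations,
\begin{equation}\label{eq:condition}
\pp\big(\bar\beta^{-1}\bar\alpha\in A\big)\ \le\ N\,\pp(\sigma\in A).
\end{equation}

\section{Determining the Second Order Term}\label{sec:second}

Throughout this section $n$ is large and $\lambda=\log(1/p)$. We first bound the distance from below, and then bound $\mu(n)$ from above.

\subsection{The Lower Bound}

\begin{lem}\label{lem:lower}
Let $\alpha$ be fixed and $\beta$ uniform. With probability at least $1-\exp(-cn/\log^2n)$,
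\[
\dist(\alpha,\beta)\ \ge\ \frac nj+\frac{\lambda n}{j^2\log n}-O\left(\frac{n\log\log n}{\log^2n}\right).
\]
\end{lem}

\begin{proof}
Let $h=\lceil n/\log^2n\rceil$ and $\sigma=\bar\beta^{-1}\bar\alpha$. For a uniform permutation of $N$ points, the mean of $2$ raised to the number of cycles is $N+1$. By \eqref{eq:condition} and Markov's inequality,
\begin{equation}\label{eq:fewcycles}
\pp\big(c(\sigma)>h\big)\ \le\ N(N+1)2^{-h}.
\end{equation}
Put
\[
q_0=\frac{\lambda n}{j(\log n+3\log\log n)},\qquad d=\Big\lfloor\frac{n-h+q_0}{j}\Big\rfloor,\qquad q=jd-(n-h).
\]
Then $q_0-j<q\le q_0$, and $d$ has the size of the bound in the lemma. We count the $\beta$ with $c(\sigma)\le h$ and $\dist(\alpha,\beta)\le d$.

Adding moves whose $j$ blocks are empty, we may reach each such $\beta$ in exactly $d$ moves, so that $\sigma^{-1}=\theta_1\cdots\theta_d$. This sequence has two properties.
\begin{itemize}
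\item At most $q$ of its moves are not full. Indeed, $\sum_t\rk(\theta_t)\ge\rk(\sigma)\ge n-h=jd-q$, and Lemma \ref{lem:move} applies.
\item At least $n-h$ distinct nonzero letters occur as cut letters, because $\sigma$ has at most $h$ fixed points.
\end{itemize}

Let $W$ be the number of words of length $jd$ over $S\cup\{0\}$ that contain at least $n-h$ distinct nonzero letters. Mark the first occurrences of the first $n-h$ such letters. There are $q$ unmarked positions, so
\[
W\ \le\ \binom{jd}{q}\,n!\,N^q.
\]

Now fix the set of times at which the move is not full, and let its size be $k\le q$. Writing down the cut letters of each move in any order, one move after another, we obtain at least $(j!)^{d-k}$ of these words from each sequence. Conversely, a move on a given arrangement is determined by its multiset of cut letters and its pattern. Hence each word comes from at most $(j!)^k(p\cdot j!)^{d-k}$ sequences. The number of sequences is therefore at most
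\[
W\,(j!)^k\,p^{\,d-k}\ \le\ W\,(j!/p)^q\,p^{\,d}.
\]

There are at most $(3d/q)^q$ choices for the set of times. Also $\binom{jd}{q}\le(3jd/q)^q$ and $d/q=O(\log n)$. Dividing by $n!$, we find that the proportion of $\beta$ being counted is at most
\[
\exp\Big(q\big(\log n+2\log\log n+O(1)\big)-\lambda d\Big).
\]
We have $q(\log n+3\log\log n)\le\lambda n/j$ and $\lambda d\ge\lambda(n-h)/j$. So the exponent is at most $-q(\log\log n-O(1))+\lambda h/j$, which is below $-q$ for large $n$. Since $q$ has order $n/\log n$, the lemma follows from this and \eqref{eq:fewcycles}.
\end{proof}

\subsection{Runs of Legal Moves}

For the upper bound we use the parameters
\begin{equation}\label{eq:params}
r=\Big\lfloor\frac{\log n-13\log\log n}{\lambda}\Big\rfloor,\qquad M=\Big\lfloor\frac{n}{jr}\Big\rfloor,\qquad K=r^6,\qquad L=r^7.
\end{equation}
Since $p^{-r}\le n/\log^{13}n$ and $r$ has order $\log n$, for large $n$ we have
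\begin{equation}\label{eq:room}
p^{-r}\ \le\ Mr^{-11}.
\end{equation}

It is convenient to take the letters to be points of $I=(0,1]$, so that they can be chosen independently. An \emph{exchange} is a bijection $\Phi$ of $I$ that cuts it into finitely many intervals $(u,v]$ and translates each of them. It preserves Lebesgue measure. It also arranges every finite set $S\subset I$, by listing the points $x\in S$ in increasing order of $\Phi(x)$. We ignore the null event that two randomly chosen points coincide.

Let $x=(x_1,\dots,x_j)$ be distinct points of $I$, and let $b_1,\dots,b_j$ list them in the order given by $\Phi$. We call $x$ \emph{legal} for $\Phi$ if some full $\rho\in\RR$, with these cut letters, gives
\begin{equation}\label{eq:legal}
\theta\ =\ (0\ x_j\ \cdots\ x_1)\ =\ (0\ x_1)(0\ x_2)\cdots(0\ x_j)
\end{equation}
in \eqref{eq:theta}. To \emph{play} $x$ is to replace $\Phi$ by $T\Phi$, where $T$ is the exchange that reorders the intervals
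\[
(0,\Phi(b_1)],\ \ (\Phi(b_1),\Phi(b_2)],\ \ \dots,\ \ (\Phi(b_{j-1}),\Phi(b_j)]
\]
according to $\rho$. This changes the arrangement of any finite set $S$ by one move, possibly with empty blocks. If $S$ contains $x_1,\dots,x_j$, the move is full and its permutation is \eqref{eq:legal}.

By Lemma \ref{lem:move}, legality depends only on the relative order of $\Phi(x_1),\dots,\Phi(x_j)$, and a uniform $x$ is legal with probability $p$. Moreover, for a uniform legal $x$, the points $\Phi(b_i)$ are the order statistics of $j$ uniform points, and $\rho$ is independent of them and uniform among the full patterns in $\RR$. In particular the law of $T$ does not depend on $\Phi$.

A \emph{run} is a point $\omega$ of $\Omega=I^{jr}$, read as $r$ consecutive $j$-tuples. It is legal for $\Phi$ if the tuples can be played one after another, starting from $\Phi$. Let $V(\Phi)\subset\Omega$ be the set of legal runs. At every step the legal tuples have measure $p$. Consequently
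\begin{equation}\label{eq:vol}
\vol V(\Phi)\ =\ p^{\,r},
\end{equation}
and a uniform element of $V(\Phi)$ is obtained by choosing a uniform legal tuple at each step. Playing it replaces $\Phi$ by $R\Phi$, where the law of the exchange $R$ does not depend on $\Phi$.

\subsection{Shuffles and the Overlap of Legal Sets}

Divide $I$ into $K$ equal intervals, which we call \emph{cells}. A \emph{shuffle} is the random exchange that permutes the cells uniformly and rotates each cell, viewed as a circle, by an independent uniform amount. It consists of at most $2K$ intervals.

For $1\le t\le M$, let $Q_t$ be an independent shuffle if $L$ divides $t$, and the identity otherwise. Start with $\Phi_1=\mathrm{id}$. Given all the shuffles and the earlier runs, let $\omega_t$ be uniform in $V(\Phi_t)$. Let $R_t$ be the exchange produced by playing it, and put
\begin{equation}\label{eq:process}
\Phi_{t+1}\ =\ Q_tR_t\Phi_t.
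\end{equation}
Because the conditional law of $R_t$ is always the same, the exchanges $R_1,Q_1,\dots,R_M,Q_M$ are mutually independent. The conditional density of $\omega_t$ is
\[
\varphi_t\ =\ p^{-r}\,\mathbf 1_{V(\Phi_t)}.
\]

The next estimate is the key to the upper bound. Its error is multiplicative, which is essential because the sets involved have very small volume.

\begin{lem}\label{lem:overlap}
If $t-s\ge L$, then $\E\int_\Omega\varphi_s\varphi_t\ \le\ 1+O(r^{-4})$.
\end{lem}

\begin{proof}
Choose a multiple $k$ of $L$ with $s\le k<t$. Then $\Phi_t=\Psi'Q\Psi$, where $Q=Q_k$, $\Psi=R_k\Phi_k$, and $\Psi'$ is a product of later exchanges. The shuffle $Q$ is independent of $(\Phi_s,\Psi,\Psi')$, and we condition on this triple.

Let $\omega$ be an independent uniform run. Let $A_i$ be the event that its first $i$ tuples can be played both from $\Phi_s$ and from $\Phi_t$. Say that a point $y\in I$ \emph{occupies} the cell containing $\Psi(y)$. Let $\mathcal G_i$ be generated by the first $i$ tuples and the restriction of $Q$ to the cells that their points occupy.

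This information determines the images of those points under $\Phi_s$ and $\Phi_t$, so $A_i\in\mathcal G_i$. On $A_{i-1}$, playing the first $i-1$ tuples leads to exchanges $T\Phi_s$ and $T'\Psi'Q\Psi$, where $T$ and $T'$ are $\mathcal G_{i-1}$-measurable.

Condition on $\mathcal G_{i-1}$, assume $A_{i-1}$, and let $x$ be the $i$th tuple. It is legal for $T\Phi_s$ with probability $p$. Call $x$ \emph{fresh} if its points occupy distinct cells, none of which is occupied by a point of an earlier tuple. As $\Psi$ preserves measure, $x$ fails to be fresh with probability at most $j^2r/K$.

Now condition also on $x$, and suppose it is fresh. The shuffle sends its $j$ cells to a uniform ordered selection of the image cells not yet revealed, and places each point uniformly in its new cell, independently. The points $Q\Psi(x_1),\dots,Q\Psi(x_j)$ are therefore exchangeable. Their relative order under the known map $T'\Psi'$ is then uniform, so $x$ is legal for $T'\Psi'Q\Psi$ with conditional probability exactly $p$. It follows that
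\[
\pp(A_i\mid\mathcal G_{i-1})\ \le\ p^2+j^2r/K\qquad\text{on }A_{i-1}.
\]
Multiplying these bounds and using $K=r^6$, we get
\[
\E\int_\Omega\varphi_s\varphi_t\ =\ p^{-2r}\,\pp(A_r)\ \le\ \Big(1+\frac{j^2r}{p^2K}\Big)^r\ =\ 1+O(r^{-4}).\qedhere
\]
\end{proof}

For the remaining pairs $(s,t)$, of which there are at most $2LM$, we use the trivial bound $\int\varphi_s\varphi_t\le p^{-r}$. With \eqref{eq:room} this gives
\[
\sum_{s,t\le M}\Big(\E\int\varphi_s\varphi_t-1\Big)+\sum_{t\le M}\E\int\varphi_t^2\ \le\ O(M^2r^{-4})+(2L+1)Mp^{-r}\ =\ O(M^2r^{-4}).
\]
Lemma \ref{lem:soft} in the appendix converts such a bound into a coupling, and we obtain the following.

\begin{lem}\label{lem:pool}
The process \eqref{eq:process} can be constructed together with independent uniform runs $z_1,\dots,z_M\in\Omega$ in such a way that the number $U$ of runs $\omega_t$ outside $\{z_1,\dots,z_M\}$ satisfies $\E\,U=O(M/r^2)$.
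\end{lem}

We call $\{z_1,\dots,z_M\}$ the \emph{pool}. The $\omega_t$ are distinct, so exactly $U$ runs of the pool are never played.

\subsection{The Upper Bound}

We now use the pool to build a random instance that the process nearly sorts.

\begin{lem}\label{lem:recursion}
With $M$ as in \eqref{eq:params}, we have $\mu(n)\le n/j+\mu(M)+O(n/\log^2n)$.
\end{lem}

\begin{proof}
\emph{The instance.} Let $S$ consist of the $jrM$ coordinates of $z_1,\dots,z_M$, together with $n-jrM<jr$ further independent uniform points. Let $\alpha$ list $S$ in increasing order. Regard $z_0$ as a run consisting of the single letter $0$, and let $\kappa$ be a uniform permutation of $\{0,1,\dots,M\}$, independent of everything else. Define $\sigma$ as follows:
\begin{itemize}
\item it sends each letter of $z_a$ other than the last to the next letter of $z_a$;
\item it sends the last letter of $z_a$ to the first letter of $z_{\kappa(a)}$;
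\item it fixes the further points.
\end{itemize}

Rename each point of $S$ by its rank. Then $\alpha$ becomes $1\,2\cdots n$. The points are independent and uniform, so their ranks are in uniformly random order, and the law of $\sigma$ is invariant under conjugation by permutations fixing $0$. Also $c(\sigma)\le c(\kappa)+jr$. Lemma \ref{lem:cycles} gives
\begin{equation}\label{eq:instance}
\mu(n)\ \le\ \E\,F(\alpha,\sigma)+O(\log n).
\end{equation}

\emph{The moves.} Follow the arrangement of $S$ through the process \eqref{eq:process}. Each of the $rM$ tuples played, whether or not it belongs to the pool, performs one move. A shuffle reorders at most $2K$ blocks, so it changes at most $3K$ successors. By Lemma \ref{lem:greedy} it can be carried out with at most $3K$ moves. We thus reach an arrangement $\alpha'$ after at most
\begin{equation}\label{eq:count}
rM+3KM/L
\end{equation}
moves. Let $\Theta$ be the product of their permutations.

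Let $\Theta_0$ be the same product with only the factors coming from runs of the pool. Deleting from a product a factor that moves $m$ points changes the product in $m$ places. Treating each shuffle as a single factor, we find that
\begin{equation}\label{eq:deleted}
d_H(\Theta,\Theta_0)\ \le\ (j+1)rU+3KM/L.
\end{equation}

\emph{What is left.} Let $z_{a_1},\dots,z_{a_m}$ be the runs of the pool that are played, in order of time, and let $y_1,\dots,y_\ell$ be their concatenation. These letters are distinct, so by \eqref{eq:legal}
\[
\Theta_0\ =\ (0\ y_1)(0\ y_2)\cdots(0\ y_\ell)\ =\ (0\ y_\ell\ \cdots\ y_1).
\]
Write $\eta_a$ for the first letter of $z_a$, so that $\eta_0=0$, and put $H=\{\eta_1,\dots,\eta_M\}$. Let $\nu$ be the cycle $(0\ a_1\ \cdots\ a_m)$, viewed as a permutation of $\{0,\dots,M\}$.

If $y_{i+1}$ is not the first letter of its run, then $\sigma\Theta_0(y_{i+1})=\sigma(y_i)=y_{i+1}$. If $a\in\{0,a_1,\dots,a_m\}$, then $\Theta_0$ sends $\eta_a$ to the last letter of $z_{\nu^{-1}(a)}$, and so $\sigma\Theta_0(\eta_a)=\eta_{\kappa\nu^{-1}(a)}$. Define $\sigma'$ by
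\[
\sigma'(\eta_a)\ =\ \eta_{\kappa\nu^{-1}(a)}\qquad(0\le a\le M),
\]
with all other letters fixed. We have shown that $\sigma\Theta_0$ and $\sigma'$ can differ only on the letters of the $U$ unplayed runs of the pool. Hence
\begin{equation}\label{eq:left}
d_H(\sigma\Theta_0,\sigma')\ \le\ jrU.
\end{equation}

Combining \eqref{eq:count}, \eqref{eq:deleted} and \eqref{eq:left} with parts (2), (3) and (4) of Lemma \ref{lem:F}, we obtain
\[
F(\alpha,\sigma)\ \le\ rM+\frac{6KM}{L}+(2j+1)rU+F\big(\alpha'|_H,\ \sigma'|_{H\cup\{0\}}\big).
\]
None of $\alpha'$, $\nu$ and the $\eta_a$ depends on $\kappa$. Given them, $\kappa\nu^{-1}$ is uniform, so the last term has mean $\mu(M)$. Finally $rM\le n/j$, while $KM/L$ and $r\,\E\,U$ are both $O(M/r)=O(n/\log^2n)$. The lemma now follows from \eqref{eq:instance}.
\end{proof}

We apply this lemma twice. The trivial bound $\mu(M)\le M+1$ gives $\mu(n)\le n/j+O(n/\log n)$ for all large $n$. Using that with $M$ in place of $n$, we get $\mu(M)\le M/j+O(n/\log^2n)$. Since $M\le n/(jr)$ and
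\[
\frac1r\ =\ \frac{\lambda}{\log n}\left(1+O\left(\frac{\log\log n}{\log n}\right)\right),
\]
a second application gives the bound we need.

\begin{lem}\label{lem:upper}
We have
\[
\mu(n)\ \le\ \frac nj+\frac{\lambda n}{j^2\log n}+O\left(\frac{n\log\log n}{\log^2n}\right).
\]
\end{lem}

\section{Concentration of the Distance}\label{sec:conc}

It remains to pass from the mean of $F$ to the distance itself. We use the martingale argument of Maurey \cite{Ma}.

Fix $\alpha$, let $\sigma$ be uniform, and reveal its $N$ values one at a time. The completions corresponding to two choices of the next value are in bijection by composition with a $2$-cycle, and this changes $F(\alpha,\sigma)$ by at most $2$ by Lemma \ref{lem:F}(2). The martingale of conditional expectations therefore has increments bounded by $2$. Azuma's inequality gives
\[
\pp\big(F(\alpha,\sigma)\ge\mu(n)+u\big)\ \le\ \exp\left(-\frac{u^2}{8N}\right)\qquad(u>0).
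\]
By \eqref{eq:condition} and Lemma \ref{lem:F}(1), for uniform $\pi\in S_n$ we conclude that
\begin{equation}\label{eq:tail}
\pp\big(d_\RR(\pi)\ge\mu(n)+u\big)\ \le\ N\exp\left(-\frac{u^2}{8N}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}(1) and (2)]
Lemma \ref{lem:lower} gives the lower bound in \eqref{eq:general}. Lemma \ref{lem:upper} and \eqref{eq:tail}, with $u=n/\log^2n$, give the upper bound. The total probability of failure is at most $\exp(-cn/\log^4n)$, which proves (1). By Lemma \ref{lem:greedy} we always have $0\le d_\RR(\pi)\le n+1$, so the exceptional event contributes $o(1)$ to the mean. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(3)]
By \eqref{eq:theta}, the full patterns correspond to the $(j+1)$-cycles $\bar\rho$ for which $(0\ 1\ \cdots\ j)^{-1}\bar\rho$ is also a $(j+1)$-cycle. For odd $m$, a given $m$-cycle in $S_m$ is a product of two $m$-cycles in exactly $2(m-1)!/(m+1)$ ways \cite{Bo,St,Za}. With $m=j+1$ we get $p=2/(j+2)$, and so $\log(1/p)=\log(1+j/2)$.
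\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $j=2$ and $\RR=\{21\}$. Then $d_\RR=\ptd$ and $p=1/2$, so the second term of \eqref{eq:general} is $n\log2/(4\log n)=n/(4\log_2n)$.
\end{proof}

\section{Future Research}\label{sec:future}

\subsection{The Next Term}

Our two bounds differ at order $n\log\log n/\log^2n$. The count in Lemma \ref{lem:lower} allows the jumps to occur at arbitrary times, while our construction uses runs of one fixed length. Finding the third term would presumably require runs of varying length and a cheaper way to decorrelate the legal sets. The true size of the fluctuations is also unknown to us.

\subsection{Other Patterns}

Theorem \ref{thm:general} says nothing when $\RR$ has no full pattern, and in particular when $j$ is odd. Suppose that an allowed pattern of largest genus $g$ has a permutation $\theta$ with two nontrivial cycles. The cycle not containing $0$ can then be placed freely, so each move should come with many choices at no cost in genus. We expect the typical distance to be $n/(2g)+o(n/\log n)$ in this case.

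\subsection{Algorithms and the Worst Case}

The coupling of Lemma \ref{lem:pool} suggests a randomized sorting algorithm, which we have not analyzed. It would be interesting to know whether the plain greedy rule, which always jumps to the longest legal run, also achieves \eqref{eq:main}. Our method depends on the randomness of the permutation and gives no new bound on the maximum of $\ptd$.

\appendix

\section{Sampling from Changing Densities}\label{sec:app}

Let $\Omega$ be a unit cube with Lebesgue measure. We rely on the following result of Popov and Teixeira \cite[Proposition 4.1]{PT}.

\begin{quote}
Let $\{(w_i,v_i)\}$ be a Poisson process of unit intensity on $\Omega\times(0,\infty)$, and let $\varphi$ be a probability density on $\Omega$. Let $\xi$ be the least number such that $\xi\varphi(w_i)\ge v_i$ for some $i$. Almost surely this $i$ is unique. The point $w_i$ has density $\varphi$, and $\xi$ is independent of it and exponential with mean $1$. The remaining points, lowered to $(w_k,v_k-\xi\varphi(w_k))$, form a Poisson process of unit intensity independent of $(w_i,\xi)$.
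\end{quote}

\begin{lem}\label{lem:soft}
Let $Q$ be a random variable, and let $\omega_1,\dots,\omega_M$ be random points of $\Omega$. Suppose that, given $Q$ and $\omega_1,\dots,\omega_{t-1}$, the point $\omega_t$ has a density $\varphi_t$, and that these densities are uniformly bounded. Then $(Q,\omega_1,\dots,\omega_M)$ can be constructed together with independent uniform points $z_1,\dots,z_M$ so that the number $U$ of $\omega_t$ outside $\{z_1,\dots,z_M\}$ satisfies
\[
\E\,U\ \le\ \sqrt M+\left(\sum_{s,t\le M}\Big(\E\int\varphi_s\varphi_t-1\Big)+\sum_{t\le M}\E\int\varphi_t^2\right)^{1/2}.
\]
\end{lem}

\begin{proof}
Take a Poisson process as above, independent of $Q$. Let $z_1,\dots,z_M$ be the $\Omega$-coordinates of its $M$ lowest points; they are independent and uniform.

Apply the quoted result $M$ times, using at step $t$ the density $\varphi_t$ determined by $Q$ and the points already selected. This produces $\omega_1,\dots,\omega_M$ with the required joint law. It also produces independent exponential variables $\xi_1,\dots,\xi_M$, which are independent of $(Q,\omega_1,\dots,\omega_M)$. Put
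\[
G_t\ =\ \sum_{s\le t}\xi_s\varphi_s .
\]
The point selected at step $t$ has height $G_t(\omega_t)$ in the original process.

Let $P$ be the number of Poisson points of height at most $M$, and let $U'$ be the number of selected points of height greater than $M$. Then $U\le U'+(P-M)_+$. As $P$ is Poisson with mean $M$, we have $\E(P-M)_+\le\sqrt M$.

For an exponential variable $\xi$ of mean $1$ and numbers $a,w\ge0$, direct integration gives
\[
w\,\pp(a+\xi w>M)\ =\ \E\big[(a+\xi w-M)_+-(a-M)_+\big].
\]
Condition on $Q$ and the first $t-1$ steps, take $a=G_{t-1}(\omega)$ and $w=\varphi_t(\omega)$, and integrate over $\omega\in\Omega$. The left side becomes the conditional probability that $G_t(\omega_t)>M$. After taking expectations and summing over $t$, the right side telescopes. Therefore
\[
\E\,U'\ =\ \E\int(G_M-M)_+\ \le\ \left(\E\int(G_M-M)^2\right)^{1/2}.
\]
Finally $\E\int G_M=M$, and $\E\,\xi_s\xi_t$ is $1$ for $s\ne t$ and $2$ for $s=t$. Expanding the square gives the stated bound.
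\end{proof}

\end{document}
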